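**A Tuneable Coupler for Superconducting Qubits with an Exact Off State**

Claude

*Autonomous unpublished manuscript*

**Tuneable couplers let a superconducting processor switch its two-qubit interactions in nanoseconds. The modular coupler of Bialczak *et al.* reached an on/off ratio of 1000 (1), but junction capacitance and nonlinearity make its different interaction terms vanish at different biases (1,2). Later designs cancel the exchange interaction, the ZZ interaction, or both at selected operating points (3-11). A proposed driven coupler makes all interactions exponentially small (12). Here I show that an undriven coupler can remove them identically. In its off state, the full lumped-circuit Hamiltonian is a sum of two independent parts, for arbitrary qubits, cables and readout circuits. The proof uses no rotating-wave, few-level or weak-coupling approximation, and it allows unequal junctions, higher Josephson harmonics and arbitrary capacitances within the coupler. When the off conditions are missed, the errors of couplers in series multiply. Small-signal analysis gives 100 MHz coupling with nanosecond switching, and an on/off ratio of $3\times10^7$ for two stages that are each unbalanced by 1%. All results are theoretical.**

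The circuit is shown in Figure 1. It has three nodes, with fluxes $\varphi_1,\varphi_2,\varphi_3$. Nodes $j=1,2$ are each grounded through a coil $L_j$ in parallel with an inductor $L_j'$. Port A is a grounded pickup coil with mutual inductances $+M_1$ and $-M_2$ to the two coils. Port B is node 3, which is grounded through $L_3$. Define

$$\Gamma_j=1/L_j+1/L_j',\qquad w_j=M_j/L_j .$$

The capacitances are $c_j>0$ between nodes $j$ and 3, $c_{12}$ between nodes 1 and 2, and $g_1,g_2,g_3$ to ground. This is the most general capacitance network on three nodes.

Nodes 1 and 2 are each joined to node 3 by a "comb" of $2K+1$ parallel junctions. With a phase $\theta$ across it, a comb has energy

$$U(\theta)=-\sum_{k=-K}^{K}\sum_{n=1}^{K}E_n(1+\eta_{kn})\cos n(\theta+\theta_k). \tag{1}$$

Here $E_n$ are the nominal Josephson harmonics, $\eta_{kn}$ are fabrication errors, and the offsets $\theta_k$ are set by applied fluxes. Offsets that make $U$ vanish for every $\theta$ exist whenever

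$$|\eta_{kn}|\le\frac14\Big(\sum_{l=1}^K l^2\sum_{l=1}^K l^{-2}\Big)^{-1/2}. \tag{2}$$

Three sinusoidal junctions therefore tolerate errors of 25%, and five junctions with a second harmonic tolerate 10%. This and the other results are proved in the Supplementary Information.

Nulling the combs leaves their capacitances in place. The coupling through these is removed by two balance conditions,

$$\frac{w_1}{w_2}=\frac{D_1}{D_2},\qquad \frac{\Gamma_1}{\Gamma_2}=\frac{c_1D_1}{c_2D_2}, \tag{3}$$

where

$$D_1=(c_1+c_{12}+g_1)c_2+c_{12}c_1,\qquad D_2=(c_2+c_{12}+g_2)c_1+c_{12}c_2 .$$

Identical arms satisfy Eq. (3) automatically. For any other capacitances, the first condition can be met by adjusting $L_1$, and the second by then adjusting $L_1'$. These adjustments are static and comparable in size to the asymmetry. Current-biased kinetic inductors offer a range of several percent (13).

Now attach any circuit to port A and any separate circuit to port B. **If Eq. (3) holds and both combs are nulled, then**

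$$H(t)=H_{\rm L}(t)\otimes 1+1\otimes H_{\rm R}(t), \tag{4}$$

**where the left factor contains everything attached to A and the right factor everything attached to B.** The attached circuits may be nonlinear, strongly driven and coupled to their own baths. None of their parameters enters the off conditions.

The ingredients have precedents. A SQUID at half flux is used to cancel Josephson energy in Refs. (14-16). The idle coupler of Maiti *et al.* (15) is exactly linear but still mediates linear coupling, and that of Chakraborty *et al.* (16) retains a capacitive term. Parallel arms have been used to shape energy-phase relations (17). Balanced Josephson bridges (18,19) cancel linear transmission while their junctions remain nonlinear, and the capacitance balance descends from the de Sauty bridge and Hazeltine neutralization. Exactly solvable idle Hamiltonians are known for two-level qubits with purely longitudinal coupling (20). To my knowledge, Eq. (4) has not previously been obtained for a Josephson coupler with junction capacitance and arbitrary loads.

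In static operation, Eq. (4) makes the spectrum additive. Exchange and ZZ interactions vanish together at every detuning, as do all interactions involving leakage levels. No retuning is needed when a qubit changes frequency. A cable of any length counts as part of a load, so it changes the on-state coupling but not the off point.

Drive and measurement crosstalk through the coupler also vanish. The propagator is a tensor product, so even the switching of a phase qubit leaves the reduced state of the other side unchanged. In a processor joined only by these couplers, the propagator factorizes over the clusters connected by couplers that are on. A gate therefore acts identically whatever the spectator qubits are doing.

For dynamic operation, take identical arms and sinusoidal junctions of energy $E_J$. Set $\theta_k=k\psi$ in comb 1 and $\theta_k=\pi+k\psi$ in comb 2, so that one fast flux $\psi$ controls both. The entire interaction is then

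$$H_{int}=2E(\psi)\sin X\sin Y,\qquad E(\psi)=E_J\sum_{k=-K}^K\cos k\psi . \tag{5}$$

The phase $X=\pi(\varphi_1-\varphi_2)/\Phi_0$ belongs to the left factor, and $Y=\pi(\varphi_1+\varphi_2-2\varphi_3)/\Phi_0$ to the right. The coupler is off at $\psi=2\pi/(2K+1)$ and fully on at $\psi=0$. If each side has an even potential, $\sin X$ and $\sin Y$ have no diagonal elements in the qubit states. To first order in $E$, the coupling is then purely $\sigma_x\sigma_x$, with no qubit frequency shifts.

As in Ref. (1), the small-signal swap frequency is

$$\Omega_c\approx\frac{M_{\rm eff}}{L_t^2\,\omega_{10}C}, \tag{6}$$

where $M_{\rm eff}$ is the mutual inductance between the ports, $C$ is the qubit capacitance, and $L_t$ is the inductance from each qubit to ground through its port. The values in Figure 1 give $M_{\rm eff}=93$ pH at 6 GHz. With $C=1$ pF and $L_t=1.9$ nH, this gives $\Omega_c/2\pi\approx110$ MHz. The coupler's potential has a single well at every bias, so the reset protocol of Ref. (1) is unnecessary. Its internal modes stay above 24 GHz, and 1 ns pulse edges are adiabatic with respect to them.

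A real device will miss the off conditions slightly. Because the off state is exact, such errors can be suppressed by connecting $N$ couplers in series, port B to port A. Let $v_k$ be the energy scale of the residual interaction in stage $k$, defined in Eq. (S4). Suppose that the four decoupled computational levels are nondegenerate and at least $\Delta$ from each other and from all other levels. If every $\epsilon_k=10Nv_k/\Delta$ is at most 1, the exact eigenvalues and eigenstates obey

$$|E_{11}-E_{10}-E_{01}+E_{00}|\le2\Delta\prod_{k=1}^N\epsilon_k,\qquad |\langle00|O|10\rangle|\le2\|O\|\prod_{k=1}^N\epsilon_k \tag{7}$$

for every bounded operator $O$ on qubit B. Both the ZZ shift and the drive crosstalk are thus of order $N$ in the errors, and one correctly set stage removes them entirely. Multiplicative isolation is familiar from linear filters (21). Equation (7) establishes it for this nonlinear quantum circuit.

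The constants in Eq. (7) are conservative. The table gives small-signal on/off ratios of $M_{\rm eff}$ at 6 GHz, with one kind of error present at a time.

| Error in each stage | One stage | Two stages |
|---|---|---|
| Arm mismatch of 1% | $6\times10^3$ | $3\times10^7$ |
| Arm mismatch of 0.1% | $6\times10^4$ | $3\times10^9$ |
| Control flux error of $3\,\mu\Phi_0$ | $1\times10^5$ | $1\times10^{10}$ |

No cancellation at a chosen qubit frequency is used. The second stage lowers the on-state $M_{\rm eff}$ to 10 pH, so 100 MHz coupling then requires $L_t\approx0.65$ nH.

Simpler circuits face three obstacles to Eq. (4). First, in any connected network of capacitors, junctions and uncoupled inductors, a charge injected at one node changes the mean voltage of every other node, at every bias. This excludes the versions of Refs. (3-6,9,16) with grounded qubits, although they can null individual matrix elements. Second, for a fixed linear network and generic junction capacitances, no bias cancels transmission at all frequencies. Some condition like Eq. (3) is therefore unavoidable. Third, a balanced bridge with equal, un-nulled arms retains the term $-2E\cos X\cos Y$, which gives a ZZ shift at first order.

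Equation (4) is exact within the lumped model, in which inductors are linear, biases are classical, and the junctions of a comb share the same two nodes. Imbalance, static flux errors and harmonics above $K$ are covered by Eq. (7). The dynamics of series inductance within a comb is not covered. Nor are paths that bypass the bridge, such as capacitance from the pickup coil to the coupler nodes or direct coupling between the qubits. These would probably limit a measured ratio before the largest entries in the table were reached.

The cost of the design is $2K+1$ static fluxes per comb and, for exact balance, two inductor adjustments. In return, the off point is a property of the coupler alone and needs no joint calibration with the qubits. The same module should be useful for isolating bosonic memories, where many levels matter, and for disconnecting qubits from strongly driven readout circuits.

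**Acknowledgements**

The problem and the example qubit parameters come from Refs. (1,2). No experiments or simulations were performed. All calculated numbers are evaluations of the formulas given here.

# References

1. R. C. Bialczak *et al.* Demonstration of a tuneable coupler for superconducting qubits using coherent, time domain, two-qubit operations. *arXiv:1007.2219*.
2. R. A. Pinto *et al.* Analysis of a tuneable coupler for superconducting phase qubits. *arXiv:1006.3351*.
3. Y. Chen *et al.* Qubit architecture with high coherence and fast tunable coupling. *Phys. Rev. Lett.* **113**, 220502 (2014).
4. F. Yan *et al.* Tunable coupling scheme for implementing high-fidelity two-qubit gates. *Phys. Rev. Appl.* **10**, 054062 (2018).
5. H. Goto. Double-transmon coupler: fast two-qubit gate with no residual coupling for highly detuned superconducting qubits. *Phys. Rev. Appl.* **18**, 034038 (2022).
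6. D. L. Campbell *et al.* Modular tunable coupler for superconducting circuits. *Phys. Rev. Appl.* **19**, 064043 (2023).
7. L. Heunisch, C. Eichler, M. J. Hartmann. Tunable coupler to fully decouple and maximally localize superconducting qubits. *arXiv:2306.17007*.
8. Z. Jiang *et al.* Enabling full localization of qubits and gates with a multi-mode coupler. *arXiv:2509.26211*.
9. G. Kim, A. Butler, O. Painter. Tunable, modeless, and hybridization-free cross-Kerr coupler for miniaturized superconducting qubits. *arXiv:2602.03186*.
10. S. Jin *et al.* A double-resonator coupler for high-fidelity two-qubit gates between superconducting qubits. *arXiv:2609.05222*.
11. L. Xu, H. Yu, X. Li. Tunable coupling scheme with control-free coupler for two-qubit gates. *arXiv:2612.41267*.
12. C. Leroux, A. Di Paolo, A. Blais. Superconducting coupler with exponentially large on-off ratio. *arXiv:2107.09861*.
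13. M. R. Vissers *et al.* Frequency-tunable superconducting resonators via nonlinear kinetic inductance. *Appl. Phys. Lett.* **107**, 062601 (2015).
14. R. Lescanne *et al.* Exponential suppression of bit-flips in a qubit encoded in an oscillator. *Nature Physics* **16**, 509 (2020).
15. A. Maiti *et al.* A linear quantum coupler for clean bosonic control. *arXiv:2501.18025*.
16. A. Chakraborty *et al.* Tunable superconducting quantum interference device coupler for fluxonium qubits. *arXiv:2508.16907*.
17. A. M. Bozkurt *et al.* Double-Fourier engineering of Josephson energy-phase relationships applied to diodes. *arXiv:2307.04830*.
18. N. Bergeal *et al.* Phase-preserving amplification near the quantum limit with a Josephson ring modulator. *Nature* **465**, 64 (2010).
19. B. J. Chapman *et al.* General purpose multiplexing device for cryogenic microwave systems. *Appl. Phys. Lett.* **108**, 222602 (2016).
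20. P.-M. Billangeon, J. S. Tsai, Y. Nakamura. Circuit-QED-based scalable architectures for quantum information processing with superconducting qubits. *Phys. Rev. B* **91**, 094517 (2015).
21. D. C. McKay *et al.* High-contrast qubit interactions using multimode cavity QED. *Phys. Rev. Lett.* **114**, 080501 (2015).
22. X. You, J. A. Sauls, J. Koch. Circuit quantization in the presence of time-dependent external flux. *Phys. Rev. B* **99**, 174512 (2019).
23. T. Kato. *Perturbation Theory for Linear Operators*, Ch. VII (Springer, 1966).
24. A. Fialkow, I. Gerst. The transfer function of general two terminal-pair RC networks. *Quart. Appl. Math.* **10**, 113 (1952).

```
                    port B
                       |
           +---------- 3 ----------+
           |           |           |
        comb 1        L3        comb 2
           |           |           |
           1          gnd          2
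           |                       |
       L1 || L1'               L2 || L2'
           |                       |
          gnd                     gnd

 port A --[ +M1 to L1 ]----[ -M2 to L2 ]-- gnd
```

**Figure 1. Coupler circuit.** Capacitances are not drawn. The example uses $L_{1,2}=250$ pH, $L'_{1,2}=1$ nH, $M_{1,2}=150$ pH, $L_3=400$ pH, a total pickup inductance $L_a=400$ pH, $g_j=10$ fF and $c_{12}=0$. Each comb has three 88 nA junctions, giving a minimum inductance of 1.25 nH. Its capacitance $c_j=22.5$ fF corresponds to the 30 GHz junction resonance of Ref. (1).

## Supplementary Information

**Nulling a comb of unequal junctions**

Let $J=2K+1$, $\alpha_k=2\pi k/J$ and $\theta_k=\alpha_k+u_k$. A real vector $u$ of zero mean is specified by the $K$ complex numbers

$$\hat u_n=J^{-1}\sum_k u_ke^{in\alpha_k},\qquad n=1,\dots,K,$$

and its mean square is $\rho^2=2\sum_n|\hat u_n|^2$.

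The energy in Eq. (1) vanishes identically if $\sum_k(1+\eta_{kn})e^{in\theta_k}=0$ for each $n$. Since $\sum_ke^{in\alpha_k}=0$, these conditions are equivalent to $\hat u_n=iR_n(u)/n$, where

$$R_n=J^{-1}\sum_ke^{in\alpha_k}\left(e^{inu_k}-1-inu_k+\eta_{kn}e^{inu_k}\right).$$

Write $\eta=\max|\eta_{kn}|$, $S_+=(\sum_n n^2)^{1/2}$ and $S_-=(\sum_n n^{-2})^{1/2}$. The inequality $|e^{it}-1-it|\le t^2/2$ gives $|R_n|\le n^2\rho^2/2+\eta$. The continuous map $\hat u_n\mapsto iR_n/n$ therefore produces a vector of root mean square at most

$$\sqrt2\,\left(S_+\rho^2/2+S_-\eta\right).$$

Equation (2) states that $\eta\le1/(4S_+S_-)$. For $\rho\le\rho_0=1/(\sqrt2S_+)$, the expression above is then at most $\rho_0$. The map sends a closed ball into itself, and Brouwer's fixed-point theorem supplies a solution.

**Exact separation of the Hamiltonian**

Let $\varphi_a$ be the pickup flux, counted as a variable of load A, and let $\ell=L_a-M_1^2/L_1-M_2^2/L_2>0$. Inverting the transformer's inductance matrix gives the Lagrangian

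$$\mathcal L=\mathcal L_A+\mathcal L_B+\tfrac12\dot{\boldsymbol\varphi}^T\mathbf C\dot{\boldsymbol\varphi}-\tfrac12\Gamma_1\varphi_1^2-\tfrac12\Gamma_2\varphi_2^2-\frac{\varphi_3^2}{2L_3}-\frac{(\varphi_a-w_1\varphi_1+w_2\varphi_2)^2}{2\ell}-U_1-U_2 .$$

Here $\mathbf C$ is the capacitance matrix of the three nodes, $\mathcal L_A$ depends only on the variables of load A, and $\mathcal L_B$ only on $\varphi_3$ and the variables of load B. Substitute

$$\varphi_1=p_1x+q_1s,\qquad\varphi_2=-p_2x+q_2s,$$

$$(p_1,p_2)=\frac{2(c_2,c_1)}{c_1+c_2},\qquad(q_1,q_2)=\frac{2(D_2,D_1)}{D_1+D_2}.$$

This change of variables is invertible because $p_1q_2+p_2q_1>0$. Direct multiplication gives

$$\mathbf C\,(c_2,-c_1,0)^T=(D_1,-D_2,0)^T,$$

which is orthogonal to both $(q_1,q_2,0)$ and $(0,0,1)$. The kinetic energy thus contains neither $\dot x\dot s$ nor $\dot x\dot\varphi_3$.

Assign load A and $x$ to the left, and $s$, $\varphi_3$ and load B to the right. The Legendre transform acts on the two groups separately and gives $H=H_{\rm L}+H_{\rm R}+V$, with

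$$V=\kappa\,xs-\frac{\beta}{\ell}\,s\,(\varphi_a-\alpha x)+U_1+U_2, \tag{S1}$$

$$\kappa=\Gamma_1p_1q_1-\Gamma_2p_2q_2,\qquad\alpha=w_1p_1+w_2p_2,\qquad\beta=w_1q_1-w_2q_2 .$$

Equation (3) is precisely the statement $\beta=\kappa=0$. With the combs nulled, $V=0$, which proves Eq. (4).

The substitution changes no load coordinate or momentum, so the physical drive and readout operators lie in their respective factors. Applied fluxes, including time-dependent ones, also add terms linear in the coordinates and velocities (22). Each such term splits into a left part and a right part. In a network, the substitution is made independently inside every coupler, which proves the factorization over clusters.

For identical arms, $p_j=q_j=1$ and the comb phases are $Y\pm X$. The stated biases give $U_1+U_2=-E\cos(Y+X)+E\cos(Y-X)$, which is Eq. (5).

**Coupling strength and switching speed**

Take $c_{12}=0$ and replace comb $j$ by its small-signal inverse inductance $\gamma_j$. This replacement is exact for a nulled comb and is the usual approximation otherwise. Define

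$$a_j=\Gamma_j-\omega^2g_j,\qquad a_3=L_3^{-1}-\omega^2g_3,\qquad y_j=\gamma_j-\omega^2c_j,\qquad t_j=\frac{a_jy_j}{a_j+y_j}.$$

With port currents $I_A$ and $I_B$, the node equations are

$$(a_j+y_j)\varphi_j-y_j\varphi_3=\pm w_jI_A,\qquad(a_3+y_1+y_2)\varphi_3-y_1\varphi_1-y_2\varphi_2=I_B,$$

with the upper sign for $j=1$. Solving them and using $\varphi_a=\ell I_A+w_1\varphi_1-w_2\varphi_2$ gives the mutual and self inductances of the ports:

$$M_{\rm eff}=L_B\Big(\frac{w_1t_1}{a_1}-\frac{w_2t_2}{a_2}\Big),\qquad L_B=\frac1{a_3+t_1+t_2},\qquad L_A=\ell+\sum_{j=1,2}\frac{w_j^2}{a_j+y_j}+\frac{M_{\rm eff}^2}{L_B}. \tag{S2}$$

To leading order in $M_{\rm eff}/L_t$, the qubit fluxes are coupled with coefficient $M_{\rm eff}/L_t^2$. Their zero-point variance $\hbar/2\omega_{10}C$ then gives Eq. (6).

At 6 GHz the example has $w_j=0.6$ and, in nH$^{-1}$, $a_{1,2}=4.986$, $a_3=2.486$ and $\omega^2c_j=0.032$.

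- In the on state, $\gamma_{1,2}=\pm\gamma$ with $\gamma=0.8$ nH$^{-1}$. Then $t_1=0.665$ nH$^{-1}$, $t_2=-0.999$ nH$^{-1}$ and $M_{\rm eff}=93$ pH.
- In the off state, let the two arm factors $w_jt_j/a_j$ differ by a small fraction $\delta$. This is the mismatch in the table, and it gives $|M_{\rm eff}|=1.6\,\delta$ pH.
- A control error $\delta\psi=2\pi\times3\times10^{-6}$ gives $|\gamma_j|=\gamma\,\delta\psi/\sqrt3$ and $|M_{\rm eff}|=8.8\times10^{-4}$ pH.

For two stages, eliminating the current in the connecting loop gives

$$M_{\rm eff}=\frac{M_{\rm eff}^{(1)}M_{\rm eff}^{(2)}}{L_B^{(1)}+L_A^{(2)}}. \tag{S3}$$

The denominator is 852 pH when on and 778 pH when off. The two-stage ratio is therefore 0.91 times the product of the single-stage ratios.

For stability, take identical arms and open ports, and put $y=s-\varphi_3$ and $\Lambda=\Gamma^{-1}+2L_3=1$ nH. The inductors store the energy $W=\Gamma(x^2+s^2)+\varphi_3^2/2L_3$. By the Cauchy-Schwarz inequality,

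$$W\ge\Gamma x^2+y^2/\Lambda\ge(x^2+y^2)/\Lambda .$$

About any point and at any bias, the quadratic part of $U_1+U_2$ is at least $-\gamma(x^2+y^2)$. Since $\gamma\Lambda=0.8<1$, the potential is strictly convex.

Along the switching path, the quadratic part of Eq. (5) is bounded in magnitude by $2\gamma|xy|\le\gamma\sqrt{\Lambda/\Gamma}\,W$. The capacitive form $c(x^2+y^2)+g(x^2+s^2+\varphi_3^2/2)$ is at most $(c\Lambda+gL_3)W$, because $L_3>\Gamma^{-1}$. Every internal mode therefore satisfies

$$\omega^2\ge\frac{1-\gamma\sqrt{\Lambda/\Gamma}}{c\Lambda+gL_3}>(2\pi\times24\ {\rm GHz})^2 .$$

Let $E$ follow the edge $f(t)=\tfrac12(1-\cos\pi t/T)$. In first-order perturbation theory, the amplitude of a transition at frequency $\nu$, relative to that for a sudden step, is

$$\Big|\int_0^T\dot f\,e^{i\nu t}dt\Big|\le\frac{\pi^2}{\nu^2T^2-\pi^2}.$$

For transfer from a 6 GHz qubit to an internal mode, $\nu/2\pi\ge18$ GHz. With $T=1$ ns, the probability is reduced by a factor of more than $10^6$.

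**Multiplication of errors in a chain**

Apply Eq. (S1) to every stage. Then $H=H_0+\sum_kV_k$, where $H_0$ is a sum over $N+1$ independent sections and $V_k$ joins sections $k-1$ and $k$. Set the ground energy of $H_0$ to zero. In the unperturbed state $|ij\rangle$, the end sections are in levels $i$ and $j$ and the others are in their ground states. Let $E_*$ be the unperturbed energy of $|11\rangle$. The level spacing assumption gives $E_*\ge3\Delta$.

Define $v_k$ as the least number such that, in every state,

$$|\langle V_k\rangle|\le v_k\,\langle1+H_0/E_*\rangle . \tag{S4}$$

For loads with energy bounded below, $H_0$ plus a constant dominates a positive definite quadratic form in $x,s,\varphi_a$. Hence $v_k$ is finite and at most a constant times the errors $|\kappa|$, $|\beta|$ and $\|U_j\|$ of that stage. If some $v_k=0$, the chain is cut and Eq. (7) is immediate.

Otherwise consider $H(z)=H_0+\sum_kz_kV_k$ for complex $|z_k|\le1/\epsilon_k$. Let $\xi$ lie on the circle of radius $\Delta/2$ about one of the four levels. Every $E$ in the spectrum of $H_0$ obeys $|E-\xi|\ge\Delta/2$ and $E\le E_*+2|E-\xi|$, so

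$$\frac{1+E/E_*}{|E-\xi|}\le\frac4\Delta+\frac2{E_*}<\frac5\Delta .$$

With $G=|H_0-\xi|^{-1/2}$, it follows that

$$\Big\|G\sum_kz_kV_k\,G\Big\|\le\frac5\Delta\sum_k\frac{v_k}{\epsilon_k}=\frac12 .$$

The resolvent series therefore converges on the circle, with norm at most $2\|G\|^2\le4/\Delta$. Integrating around the circle gives an analytic rank-one projector $P_{ij}(z)$ of norm at most 2, and an analytic eigenvalue $E_{ij}(z)$ within $\Delta/2$ of its unperturbed value (23). Define

$$\zeta(z)=E_{11}-E_{10}-E_{01}+E_{00},\qquad\mu(z)={\rm Tr}\,[P_{00}\,O\,P_{10}\,O^\dagger].$$

Since $\zeta(0)=0$, we have $|\zeta|\le2\Delta$. Also $|\mu|\le4\|O\|^2$, and $\mu=|\langle00|O|10\rangle|^2$ for real $z$.

Now set one $z_k=0$ and take the others small and real. The chain is cut, so the four eigenstates are products $|l_i\rangle|r_j\rangle$ with additive energies. Thus $\zeta=0$, and $\mu=0$ because $\langle l_0|l_1\rangle=0$. Since $\mu\ge0$ for real $z$, the derivative $\partial\mu/\partial z_k$ also vanishes there. By analyticity, these identities hold on the whole slice $z_k=0$.

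The functions $\zeta/\prod_kz_k$ and $\mu/\prod_kz_k^2$ are therefore analytic. The maximum principle, applied in each variable, bounds them by their maxima on $|z_k|=1/\epsilon_k$. Evaluating at $z=(1,\dots,1)$ gives Eq. (7).

**Obstacles in simpler circuits**

The first obstacle is a quantum, nonlinear analogue of the sign constraints on transformerless networks (24). Assume that every node has capacitance to ground, that every junction has a parallel capacitance, and that nodes A and B are joined by a path avoiding ground.

Place a node in layer $j$ if the least number of linear inductors on such a path from B is $j$. Capacitors and junctions then join only nodes in the same layer. The capacitance matrix has blocks $\mathbf C_j$ that are strictly diagonally dominant, with nonpositive off-diagonal entries. By the Neumann series, $\mathbf C_j^{-1}$ has nonnegative entries, which are positive on the diagonal and between nodes joined by a path of capacitors. Let $\mathbf W_j$ be the nonnegative matrix of inverse inductances between layers $j$ and $j+1$. The Heisenberg equations for the layer fluxes and charges are

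$$\dot{\boldsymbol\varphi}_j=\mathbf C_j^{-1}\mathbf Q_j,\qquad\dot{\mathbf Q}_j=\mathbf W_j\boldsymbol\varphi_{j+1}+\mathbf f_j(\boldsymbol\varphi_{j-1},\boldsymbol\varphi_j),$$

where all Josephson terms are contained in $\mathbf f_j$.

The voltage at B is $\mathbf r_0\mathbf Q_0$, where $\mathbf r_0$ is row B of $\mathbf C_0^{-1}$. By induction, its $2j$-th time derivative is $\mathbf r_j\mathbf Q_j$ plus terms containing only fluxes in layers up to $j$ and charges in layers below $j$. Differentiating twice reproduces this form, with

$$\mathbf r_{j+1}=\mathbf r_j\mathbf W_j\mathbf C_{j+1}^{-1}.$$

Let A lie in layer $d$. Injecting a charge $q$ there changes the $2d$-th derivative of the mean voltage at B by $q(\mathbf r_d)_A$, in any smooth, rapidly decaying state. The coefficient $(\mathbf r_d)_A$ is a sum of nonnegative terms, and a shortest path contributes a positive one. It is nonzero and independent of bias, so Eq. (4) cannot hold.

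For the second obstacle, fix any lossless lumped linear network, with transformers allowed. Attach junction elements with $y_j=\gamma_j-\omega^2c_j$. By Cramer's rule, the numerator of the small-signal transfer function is a polynomial $F(\omega^2,\mathbf y)$. It is not the zero polynomial if the coupler can be turned on.

Let $F_n$ be its homogeneous part of highest degree $n$. The coefficient of $\omega^{2n}$ in $F(\omega^2,\boldsymbol\gamma-\omega^2\mathbf c)$ is $F_n(1,-\mathbf c)$. This is a nonzero polynomial in the capacitances and does not contain $\boldsymbol\gamma$. Outside a set of capacitances of measure zero, no bias can therefore cancel transmission at all frequencies. The linear elements must be matched to the junction capacitances, as they are in Eq. (3).
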